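\documentclass[11pt]{article}

\usepackage{fullpage,latexsym,amsmath,amssymb}

\newcommand{\TM}{\mbox{\it TM}}
\newcommand{\BM}{\mbox{\it BM}}
\newcommand{\SC}{\mbox{\it SC}}
\newcommand{\EV}{\mbox{\it EV}}
\newcommand{\calI}{{\cal I}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Qed}{\hspace*{1ex}\hfill\rule{1ex}{1ex}}
\newenvironment{Proof}{\paragraph*{Proof}}{\Qed\medskip}

\title{Reconstructing Oriented Graphs from Their Degrees:\\
       NP-Completeness Proof for Wins, Draws and Losses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study a reconstruction problem for round-robin competitions. Each
two of $N$ teams play one game, which is either won by one of them or
drawn. Given the number of wins, draws and losses of every team, we
wish to decide whether some set of results produces this table.
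Equivalently, we ask whether given in-degrees and out-degrees belong to
an {\em oriented graph}, a digraph without loops and 2-cycles.

The problem is solvable in polynomial time if there are no draws
\cite{Landau53}, or if 2-cycles are permitted \cite{Fulkerson60}.
P\'alv\"olgyi \cite{Palvolgyi09} showed that it is NP-complete when the
input also specifies which pairs of teams have played. The round-robin
case, in which the table is the whole input, has remained open.

We prove that this case is NP-complete, also when each pair plays any
fixed number of games. This completes the classification of
single-round tables: they can be recognized in polynomial time if a
game has at most two outcomes, and the problem is NP-complete
otherwise. We also show that single-round tables with at most $\Delta$
draws per team can be recognized in time
$2^{O(\Delta\log\Delta)}N^{O(1)}$, and that time
$2^{o(\Delta)}N^{O(1)}$ is impossible under the Exponential Time
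Hypothesis. The hardness proof is built on the skew mirrors that
Chrobak and D\"urr \cite{ChrDur01} invented for discrete tomography.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

When a round-robin competition ends, its results are condensed into a
table that tells how many games each team has won, drawn and lost. The
table is a projection of the results, much as row and column sums are a
projection of a matrix, and it is natural to ask which tables can
occur. If we represent a win by an arc from the winner to the loser,
and a draw by the absence of an arc, the question becomes a basic one
about digraphs: which pairs of out-degree and in-degree sequences
belong to an {\em oriented graph\/}? The same question must be answered
before one can count or sample directed networks that have prescribed
degrees and no mutual links (see \cite{GHIM26} for recent work on the
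counting problem).

For most neighboring classes of graphs the answer is classical. Degree
sequences of tournaments were characterized by Landau \cite{Landau53},
those of undirected graphs by Erd\H{o}s and Gallai \cite{ErdGal60}, and
those of loopless digraphs by Fulkerson \cite{Fulkerson60}. Avery
\cite{Avery91} solved the problem for oriented graphs when only the
difference between the two degrees of each vertex is prescribed. All
these characterizations can be tested in polynomial time. On the other
hand, Hartung and Nichterlein \cite{HarNic15} proved that the problem
is NP-complete for acyclic digraphs.

Two earlier hardness results are closer to our question. P\'alv\"olgyi
\cite{Palvolgyi09} proved that it is NP-complete to decide whether a
given graph has a partial orientation with prescribed in-, out- and
undirected degrees, even if the graph is planar. Oriented graphs are
the partial orientations of the {\em complete\/} graph, which leaves no
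room for drawing gadgets, and to our knowledge this case has remained
open.

The second result comes from discrete tomography. Improving on Chrobak
and D\"urr \cite{ChrDur01}, D\"urr, Gu\'{\i}\~nez and Matamala
\cite{DuGuMa12} showed that it is NP-hard to color the edges of a
complete bipartite graph with three colors, given the degrees in each
color. They extended this to complete graphs by forcing the edges
inside one side to be red and those inside the other side to be green.
That step needs two outcomes that look the same from both ends of an
edge, and we have only one, the draw. A set of teams that is forced to
play without draws forms a tournament, whose score vector is a new
unknown.

We settle the problem by showing that it is NP-complete. The unknown
score vectors turn out to be useful: they carry the information in our
reduction.

We work in a slightly more general setting, in which there are $N$
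teams and each two of them play $k$ games. A {\em result matrix\/} is
an $N\times N$ matrix $T$ of nonnegative integers with zero diagonal
and $T[u,v]+T[v,u]\le k$ for all $u\neq v$. The entry $T[u,v]$ is the
number of games that $u$ wins against $v$. A {\em table\/}
$\calI=(w,\ell)$ assigns two nonnegative integers $w_u,\ell_u$ to each
team $u$, and a {\em realization\/} of $\calI$ is a result matrix with
\[
   \sum_v T[u,v] \;=\; w_u, \qquad \sum_v T[v,u] \;=\; \ell_u
   \qquad\mbox{for all } u .
\]
The number of draws of $u$ is then $d_u=k(N-1)-w_u-\ell_u$. Our
decision problem is the following.

\begin{quote}
\begin{description}
\item[$k$-Round Table Consistency Problem ($k$-TCP)]~
   \begin{description}
   \item[Instance:] a table $\calI=(w,\ell)$;
   \item[Query:] Does $\calI$ have a realization?
   \end{description}
\end{description}
\end{quote}

Thus 1-TCP is the degree sequence problem for oriented graphs, and
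2-TCP concerns leagues with home and away games. We prove that $k$-TCP
is strongly NP-complete for every fixed $k\ge 1$. We also determine,
almost exactly, how the complexity of 1-TCP grows as we move away from
Landau's case $\Delta=0$, where $\Delta=\max_u d_u$. The problem can be
solved in time $2^{O(\Delta\log\Delta)}N^{O(1)}$, but not in time
$2^{o(\Delta)}N^{O(1)}$ unless the Exponential Time Hypothesis (ETH)
fails.

Section~\ref{sec:idea} outlines the reduction. Section~\ref{sec:tight}
explains how a table can dictate the outcome of most games.
Sections~\ref{sec:mirrors} and~\ref{sec:gadgets} introduce the gadgets,
and Section~\ref{sec:proof} assembles them into the NP-completeness
proof. The bounds in terms of $\Delta$ are proved in
Section~\ref{sec:few}. In Section~\ref{sec:final} we classify games
with arbitrary sets of outcomes and list some consequences and open
problems.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

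\section{The Idea of the Reduction}\label{sec:idea}

We reduce from the following NP-complete problem \cite{GarJoh79}.

\begin{quote}
\begin{description}
\item[Vertex Cover]~
   \begin{description}
   \item[Instance:] a graph $G$ with vertices $1,\dots,n$ and $m\ge1$
      edges, and an integer $K$ with $1\le K\le n$;
   \item[Query:] Is there a set of at most $K$ vertices that meets
      every edge?
   \end{description}
\end{description}
\end{quote}

Our table will determine the outcome of all games outside some small
{\em blocks}. A candidate cover is stored in a row of $n$ teams, called
{\em carriers}, one for each vertex. Each carrier plays in three
blocks. In the first block there are no draws, in the second it cannot
win, and in the third it cannot lose. Suppose that a carrier wins one
more game in the first block. Since its totals are fixed, it must lose
one more game in the second block and win one game fewer in the third.
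So the same unknown is visible in three places. We use two of them to
communicate with the neighboring rows, and the third to test an edge of
$G$.

The obstacle is that we cannot connect a carrier to one particular
carrier of the next row, because inside a block the opponents are
interchangeable. Chrobak and D\"urr \cite{ChrDur01} met the same
obstacle in tomography, and we adopt their remedy. They give up exact
copying and use {\em skew mirrors}, which may change a vector, but only
upward in a partial order of polynomial depth. In a long enough chain
of skew mirrors there is then a long stretch in which nothing changes.
If the edges of $G$ are tested over and over along the chain, all of
them get tested on the same vector.

Our chain has $R$ {\em stages}. Stage $a$ has two rows of carriers,
$A_a$ and $B_a$, and the blocks are arranged as follows:
\[
\begin{array}{ccccccccccccccc}
M_0 &\to& A_1 &\leftrightarrow& B_1 &\leftarrow& M_1 &\to& A_2
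    &\leftrightarrow& B_2 &\cdots& B_R &\leftarrow& M_R\\
    && \downarrow && \downarrow &&&& \downarrow && \downarrow
    && \downarrow &&\\
    && Y_1,Y'_1 && Z_1 &&&& Y_2,Y'_2 && Z_2 && Z_R &&
\end{array}
\]
A simple arrow means that the teams at its tail may beat those at its
head or draw with them. A double arrow is a tournament on
$A_a\cup B_a$. The tournaments, and the blocks of $M_1,\dots,M_{R-1}$,
are skew mirrors. The teams $Y_a,Y'_a$ test an edge, and $Z_a$ keeps
the vector nonnegative and fixes its sum.

Teams whose stages are far apart will never draw. Hence the great
length of the chain does not affect the number of draws per team, which
stays $O(n)$. This is the source of the lower bound in terms of
$\Delta$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tight Tables}\label{sec:tight}

From now on $k\ge 1$ is fixed. The tool in this section is
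complementary slackness. It takes the place of the structure function
of 0-1 matrices used in \cite{ChrDur01}.

Suppose that each team $u$ has two real {\em weights\/} $f(u)$ and
$g(u)$. A game in which $u$ beats $v$ has {\em value\/} $f(u)-g(v)$,
and a draw has value $0$. Let
\[
   \mu(u,v) \;=\; \max\{\,0,\; f(u)-g(v),\; f(v)-g(u)\,\},
\]
and call an outcome of a game between $u$ and $v$ {\em best\/} if its
value is $\mu(u,v)$. Every real matrix $T$ with row sums $w$ and column
sums $\ell$ satisfies
\begin{equation}\label{eq:value}
   \sum_{u,v} T[u,v]\,\bigl(f(u)-g(v)\bigr)
   \;=\; \sum_u \bigl(f(u)\,w_u-g(u)\,\ell_u\bigr).
\end{equation}
We say that the table $(w,\ell)$ is {\em tight\/} if the right-hand
side equals $k\sum\mu(u,v)$, where the sum is over unordered pairs of
distinct teams.

\begin{lemma}\label{lem:tight}
In every realization of a tight table, every game has a best outcome.
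\end{lemma}

\begin{Proof}
The left-hand side of (\ref{eq:value}) is the total value of all games.
Each of the $k$ games between $u$ and $v$ contributes at most
$\mu(u,v)$, and by tightness none can contribute less.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two Skew-Mirror Lemmas}\label{sec:mirrors}

\paragraph*{Minorization.}
Greek letters $\alpha,\beta,\gamma$ denote integer vectors of length
$n$. We write $\alpha\preceq\beta$ if
\[
   \sum_{i=1}^j\alpha_i \;\le\; \sum_{i=1}^j\beta_i
   \qquad\mbox{for } j=1,\dots,n,
\]
with equality for $j=n$. This is a partial order. The next lemma is the
depth bound of \cite{ChrDur01}, adapted from 0-1 vectors to nonnegative
ones.

\begin{lemma}\label{lem:depth}
A strictly increasing chain of nonnegative integer vectors with sum
$K\ge 1$ has at most $nK$ members.
\end{lemma}

\begin{Proof}
The integer $\sum_{j=1}^n\sum_{i=1}^j\alpha_i$ lies between $K$ and
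$nK$, and it grows at every step of the chain.
\end{Proof}

A {\em gadget\/} consists of some pairs of teams, each playing $k$
games, together with restrictions on the outcomes and prescribed
numbers of wins or losses. It is {\em consistent\/} if some results
meet all these requirements.

\paragraph*{The tournament mirror.}
The gadget $\TM(\alpha,\beta)$ has teams $A_1,\dots,A_n$ and
$B_1,\dots,B_n$. All pairs play, there are no draws, and
\[
   A_i \mbox{ has } 2k(n-i)+\alpha_i \mbox{ wins},\qquad
   B_i \mbox{ has } 2k(n-i)+k-\beta_i \mbox{ wins}.
\]

\begin{lemma}\label{lem:TM}
{\rm (a)} If $\TM(\alpha,\beta)$ is consistent then
$\alpha\preceq\beta$.
{\rm (b)} $\TM(\gamma,\gamma)$ is consistent for every 0-1 vector
$\gamma$.
\end{lemma}

\begin{Proof}
For (a) we use Landau's inequalities. Let $0\le j<n$ and $s=n-j$. The
$2s$ teams with indices greater than $j$ play $k\binom{2s}{2}$ games
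among themselves, and each of these games has a winner. Their total
number of wins is
\[
   \sum_{i>j}\bigl(4k(n-i)+k+\alpha_i-\beta_i\bigr)
   \;=\; k\binom{2s}{2}+\sum_{i>j}(\alpha_i-\beta_i).
\]
Therefore $\sum_{i>j}(\alpha_i-\beta_i)\ge0$, with equality for $j=0$.
This means that $\alpha\preceq\beta$.

For (b), let $A_i$ and $B_i$ win all their games against teams with
larger indices. Of their $k$ mutual games, let $A_i$ win $\gamma_i$ and
$B_i$ the rest.
\end{Proof}

\paragraph*{The bipartite mirror.}
Our second mirror is a variant of those in \cite{ChrDur01,DuGuMa12}. In
$\BM(\beta,\alpha)$, each of the teams $M_1,\dots,M_n$ plays against
each of $B_1,\dots,B_n,A_1,\dots,A_n$, and never loses. We require that
$M_i$ has $2k(n-i)+1$ wins, and that
\[
   B_i \mbox{ has } k(i-1)+1-\beta_i \mbox{ losses},\qquad
   A_i \mbox{ has } k(i-1)+\alpha_i \mbox{ losses}.
\]

\begin{lemma}\label{lem:BM}
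{\rm (a)} If $\BM(\beta,\alpha)$ is consistent then
$\beta\preceq\alpha$.
{\rm (b)} $\BM(\gamma,\gamma)$ is consistent for every 0-1 vector
$\gamma$.
\end{lemma}

\begin{Proof}
(a) The teams $M_1,\dots,M_j$ win at most $2kj(n-j)$ games against
opponents with indices greater than $j$. Each of their other wins is a
loss of some $A_i$ or $B_i$ with $i\le j$. Hence
\[
   \sum_{i\le j}\bigl(2k(n-i)+1\bigr)
   \;\le\; 2kj(n-j)+\sum_{i\le j}\bigl(2k(i-1)+1+\alpha_i-\beta_i\bigr),
\]
with equality for $j=n$. Since
$\sum_{i\le j}\bigl((n-i)-(i-1)\bigr)=j(n-j)$, the inequality
simplifies to $\sum_{i\le j}(\alpha_i-\beta_i)\ge0$.

(b) Let $M_i$ win all its games against opponents with larger indices.
In addition it wins one game against $A_i$ if $\gamma_i=1$, and one
against $B_i$ if $\gamma_i=0$. All other games are drawn.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

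\section{Two More Gadgets}\label{sec:gadgets}

\paragraph*{Screen.}
In $\SC(\beta,s)$ one team plays against $n$ others. There are two
versions: in one the single team never wins, and in the other it never
loses. It has $s$ decisive (that is, not drawn) games, and its $i$th
opponent has $\beta_i$. In both versions the gadget is consistent if
and only if $0\le\beta_i\le k$ for all $i$ and $\sum_i\beta_i=s$.

\paragraph*{Edge verifier.}
This gadget is modeled on the two-column translator of
\cite{DuGuMa12}. We write $[P]$ for $1$ if the statement $P$ holds and
for $0$ otherwise. Let $e=\{p,q\}$ be an edge of $G$. In
$\EV(\alpha,e)$, each of the teams $A_1,\dots,A_n$ plays against two
teams $Y,Y'$, and never loses. We require that
\[
   A_i \mbox{ has } 1-\alpha_i+k[i\in e] \mbox{ wins},\qquad
   Y \mbox{ has one loss},\qquad
   Y' \mbox{ has } 2k+n-K-1 \mbox{ losses}.
\]

\begin{lemma}\label{lem:EV}
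{\rm (a)} If $\EV(\alpha,e)$ is consistent then
$\alpha_p+\alpha_q\ge1$.
{\rm (b)} If $\gamma$ is a 0-1 vector with sum $K$ and
$\gamma_p+\gamma_q\ge1$, then $\EV(\gamma,e)$ is consistent.
\end{lemma}

\begin{Proof}
(a) Together, $A_p$ and $A_q$ have $2k+2-\alpha_p-\alpha_q$ wins. At
most $2k$ of them are against $Y'$, and at most one is against $Y$.

(b) By symmetry we may assume that $\gamma_q=1$. Let $A_q$ beat $Y'$
exactly $k$ times. Let $A_p$ beat $Y$ once and $Y'$ exactly
$k-\gamma_p$ times. Every other $A_i$ beats $Y'$ exactly $1-\gamma_i$
times, and the remaining games are drawn. Each $A_i$ now has the
required number of wins. These numbers add up to $2k+n-K$, and one of
the wins is against $Y$, so the count for $Y'$ is correct too.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The NP-Completeness Proof}\label{sec:proof}

We first define the table $\calI$ that corresponds to $G$ and $K$. We
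then show that its realizations are exactly the chains of gadgets
sketched in Section~\ref{sec:idea}, and finally we extract a vertex
cover from such a chain.

\subsection{The Construction}

Put $R=mnK+1$. Let $e_1,\dots,e_R$ run through the edges of $G$
cyclically, so that any $m$ consecutive terms include every edge.

\paragraph*{Teams and weights.}
For $a=1,\dots,R$, stage $a$ contains the carriers $A_{a,i}$ and
$B_{a,i}$, where $i=1,\dots,n$, and three teams $Y_a,Y'_a,Z_a$. For
$a=1,\dots,R-1$ it also contains the teams $M_{a,1},\dots,M_{a,n}$.
There are two more teams, $M_0$ in stage $0$ and $M_R$ in stage $R$.
The {\em $M$-teams\/} are the teams $M_{a,i}$, $M_0$ and $M_R$.

Let $\eps_a=1$ for odd $a$ and $\eps_a=2$ for even $a$. The teams of
stage $a$ get the following weights.
\[
\begin{array}{l|l|l|l}
\mbox{team} & f & g & f+g\\ \hline
A_{a,i}        & 10a+10+\eps_a & 10a-10        & 20a+\eps_a\\
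B_{a,i}        & 10a+\eps_a    & 10a           & 20a+\eps_a\\
M\mbox{-teams} & 10a           & 10a+27        & 20a+27\\
Y_a,\,Y'_a     & 10a-15        & 10a+10+\eps_a & 20a-5+\eps_a\\
Z_a            & 10a-15        & 10a+\eps_a    & 20a-15+\eps_a
\end{array}
\]
A pair of teams is {\em closed\/} if it has exactly one best outcome,
and {\em open\/} otherwise.

\begin{lemma}\label{lem:open}
The open pairs and their best outcomes are the following.
\begin{description}
\item{\rm (i)} Two carriers of the same stage. Either one may win.
\item{\rm (ii)} An $M$-team of stage $a$ with $B_{a,i}$ or $A_{a+1,i}$.
   The $M$-team wins or draws.
\item{\rm (iii)} $A_{a,i}$ with $Y_a$ or $Y'_a$, and $B_{a,i}$ with
   $Z_a$. The carrier wins or draws.
\end{description}
\end{lemma}

\begin{Proof}
A win of $u$ over $v$ has the same value as a draw if and only if
$f(u)=g(v)$. Modulo $10$, the weight $f$ is $1$ or $2$ for carriers,
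$0$ for $M$-teams and $5$ for the other teams. The weight $g$ is $0$
for carriers, $7$ for $M$-teams, and $1$ or $2$ for the other teams.
Using also $\eps_a\neq\eps_{a+1}$, we see that $f(u)=g(v)$ holds
exactly for the pairs in (ii) and (iii), with $u$ the team named there
as a possible winner. For these pairs the reverse win has negative
value. Indeed, $f(v)\le 10a+22<g(u)$ in (ii), and
$f(v)=10a-15<g(u)$ in (iii).

The two decisive outcomes of a pair $u,v$ have the same value if and
only if $f(u)+g(u)=f(v)+g(v)$, and this value is then the average of
$f(u)-g(u)$ and $f(v)-g(v)$. Modulo $10$, the sum $f+g$ is $1$ or $2$
for carriers and $6$ or $7$ for all other teams. So either $u,v$ are
carriers of the same stage, or neither is a carrier. We have $f>g$ for
carriers and $f<g$ for all other teams. Thus the common value is
positive in the first case, which gives (i), and negative in the second
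case, where the draw is the only best outcome.
\end{Proof}

\paragraph*{The table.}
The {\em frame\/} is the matrix $F$ with $F[u,v]=k$ if the pair $u,v$
is closed and its best outcome is a win of $u$, and $F[u,v]=0$
otherwise. We define $\calI=(w,\ell)$ by
\[
   w_u \;=\; \sum_v F[u,v]+w^0_u,\qquad
   \ell_u \;=\; \sum_v F[v,u]+\ell^0_u,
\]
where the {\em local counts\/} $w^0,\ell^0$ are these nonnegative
integers:
\[
\begin{array}{l|l|l}
\mbox{team} & w^0 & \ell^0\\ \hline
A_{a,i} & 2k(n-i)+1+k[i\in e_a] & k(2i-1)+k(i-1)[a>1]\\
B_{a,i} & 2k(n-i)+k             & 2k(i-1)+1+k(i-1)[a<R]\\
M_{a,i} & 2k(n-i)+1 & 0\\
M_0     & K   & 0\\
M_R     & n-K & 0\\
Y_a     & 0   & 1\\
Y'_a    & 0   & 2k+n-K-1\\
Z_a     & 0   & K
\end{array}
\]

\subsection{Realizations of the Table}

Given integer vectors $\alpha^1,\beta^1,\dots,\alpha^R,\beta^R$, we
place gadgets on the open pairs as follows:
\begin{equation}\label{eq:chain}
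\begin{array}{lll}
\TM(\alpha^a,\beta^a)     & \mbox{on the carriers of stage } a, & 1\le a\le R,\\
\BM(\beta^a,\alpha^{a+1}) & \mbox{on the teams } M_{a,i},\,B_{a,i},\,A_{a+1,i}, & 1\le a<R,\\
\EV(\alpha^a,e_a)         & \mbox{on the teams } A_{a,i} \mbox{ and } Y_a,Y'_a, & 1\le a\le R,\\
\SC(\beta^a,K)            & \mbox{on the teams } B_{a,i} \mbox{ and } Z_a, & 1\le a\le R,\\
\SC(\alpha^1,K)           & \mbox{on the teams } A_{1,i} \mbox{ and } M_0, & \\
\SC({\bf 1}-\beta^R,n-K)  & \mbox{on the teams } B_{R,i} \mbox{ and } M_R. &
\end{array}
\end{equation}
Here ${\bf 1}$ is the all-ones vector, and in the screens $Z_a$ never
wins, while $M_0$ and $M_R$ never lose. By Lemma~\ref{lem:open}, each
open pair belongs to exactly one gadget, and this gadget permits
exactly its best outcomes.

A team that is not a carrier lies in one gadget, which prescribes its
local counts. A carrier lies in three gadgets. It plays $k(2n-1)$ games
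in the tournament mirror, so its prescribed wins and losses are
\begin{equation}\label{eq:split}
\begin{array}{l|l|l}
 & A_{a,i} & B_{a,i}\\ \hline
\mbox{wins in the tournament}   & 2k(n-i)+\alpha^a_i       & 2k(n-i)+k-\beta^a_i\\
\mbox{wins against } Y_a,Y'_a,Z_a & 1-\alpha^a_i+k[i\in e_a] & \beta^a_i\\ \hline
\mbox{losses in the tournament} & k(2i-1)-\alpha^a_i       & 2k(i-1)+\beta^a_i\\
\mbox{losses against } M\mbox{-teams} & k(i-1)[a>1]+\alpha^a_i & k(i-1)[a<R]+1-\beta^a_i
\end{array}
\end{equation}
For every choice of the vectors, the first two lines add up to $w^0$
and the last two add up to $\ell^0$.

\begin{lemma}\label{lem:realization}
The table $\calI$ has a realization if and only if there are integer
vectors $\alpha^1,\beta^1,\dots,\alpha^R,\beta^R$ for which all gadgets
in {\rm (\ref{eq:chain})} are consistent.
\end{lemma}

\begin{Proof}
$(\Leftarrow)$ Use the frame on the closed pairs and the gadgets on the
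open ones. By (\ref{eq:split}), every team gets the right totals.

$(\Rightarrow)$ We begin by showing that $\calI$ is tight. Take any 0-1
vector $\gamma$ with sum $K$, and set all $\alpha^a$ and $\beta^a$
equal to $\gamma$. The mirrors are then consistent by
Lemmas~\ref{lem:TM}(b) and~\ref{lem:BM}(b), and so are the screens.
Form a matrix $T^*$ from the frame and from results for these gadgets.
In each edge verifier, enter all prescribed wins of the carriers in the
column of $Y'_a$, and then move one of them to the column of $Y_a$.

The matrix $T^*$ need not be a result matrix, since an entry in a
verifier may exceed $k$. However, it has row sums $w$ and column sums
$\ell$, so it satisfies (\ref{eq:value}). Each closed pair and each
pair of type (i) contributes $k\mu(u,v)$ to the left-hand side of
(\ref{eq:value}). Each pair of type (ii) or (iii) contributes $0$,
which is again $k\mu(u,v)$. Hence $\calI$ is tight.

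Now let $T$ be a realization of $\calI$. By Lemma~\ref{lem:tight}, $T$
agrees with the frame on the closed pairs, and on the open pairs it
uses only the outcomes listed in Lemma~\ref{lem:open}. In particular,
each team has $w^0_u$ wins and $\ell^0_u$ losses in its open pairs.
Define $\alpha^a_i$ and $\beta^a_i$ so that the first line of
(\ref{eq:split}) holds for $T$. The third line follows because the
tournament has no draws. The second and fourth lines follow by
subtraction from $w^0$ and $\ell^0$. So $T$ provides results for every
gadget in (\ref{eq:chain}).
\end{Proof}

\subsection{Correctness}

\begin{theorem}\label{thm:main}
For every fixed $k\ge1$, the problem $k$-TCP is strongly NP-complete.
In particular, it is NP-complete to decide whether given in-degrees and
out-degrees are those of an oriented graph.
\end{theorem}

\begin{Proof}
A realization is a certificate, so $k$-TCP is in NP. We show that $G$
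has a vertex cover of size at most $K$ if and only if $\calI$ has a
realization.

\begin{description}
\item[$(\Rightarrow)$]
Enlarge the cover to exactly $K$ vertices, and let $\gamma$ be its
characteristic vector. Set all $\alpha^a$ and $\beta^a$ equal to
$\gamma$. The screens are consistent, and the other gadgets in
(\ref{eq:chain}) are consistent by parts (b) of Lemmas~\ref{lem:TM},
\ref{lem:BM} and~\ref{lem:EV}. Lemma~\ref{lem:realization} gives a
realization.

\item[$(\Leftarrow)$]
Take the vectors provided by Lemma~\ref{lem:realization}. By parts (a)
of Lemmas~\ref{lem:TM} and~\ref{lem:BM},
\begin{equation}\label{eq:order}
   \alpha^1\preceq\beta^1\preceq\alpha^2\preceq\beta^2\preceq\dots
   \preceq\alpha^R\preceq\beta^R .
\end{equation}
Because of the screens, each $\beta^a$ is nonnegative and has sum $K$.
By Lemma~\ref{lem:depth}, the $nK+1$ vectors
$\beta^1,\beta^{m+1},\beta^{2m+1},\dots,\beta^{R}$ are not strictly
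increasing. So $\beta^a=\beta^{a+m}$ for some $a$. Call this vector
$\gamma$. It follows from (\ref{eq:order}) that
\[
   \alpha^{a+1}=\alpha^{a+2}=\dots=\alpha^{a+m}=\gamma .
\]
The sequence $e_{a+1},\dots,e_{a+m}$ contains every edge of $G$, so
Lemma~\ref{lem:EV}(a) yields $\gamma_p+\gamma_q\ge1$ for every edge
$\{p,q\}$. Thus $\{i:\gamma_i>0\}$ is a vertex cover. It has at most
$K$ elements, since $\gamma$ is a nonnegative integer vector with sum
$K$.
\end{description}

The table has $N=O(nR)=O(mn^3)$ teams and its entries are $O(kN)$. It
can therefore be written in unary in polynomial time.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tables with Few Draws}\label{sec:few}

In this section $k=1$, and $\Delta\ge2$ is an upper bound on all the
numbers $d_u$. We show that the difficulty of 1-TCP is governed by
$\Delta$. (An analogous fact for acyclic digraphs, with the maximum
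degree as the parameter, appears in \cite{HarNic15}.) We may assume
that all $d_u$ are nonnegative and that $\sum_u w_u=\sum_u\ell_u$, as
otherwise there is no realization. Number the teams so that
$w_1\le w_2\le\dots\le w_N$, and write $w(S)=\sum_{u\in S}w_u$.

\paragraph*{Draw graphs.}
A {\em draw graph\/} is a simple graph $H$ on the teams with degrees
$d_1,\dots,d_N$. Its complement has exactly $\sum_u w_u$ edges. We call
$H$ {\em valid\/} if the complement has an orientation with out-degrees
$w$. The table has a realization if and only if some draw graph is
valid.

By a theorem of Hakimi \cite{Hakimi65}, a graph with $\sum_u w_u$ edges
has an orientation with out-degrees $w$ if and only if every vertex set
$S$ spans at most $w(S)$ edges. Let $e_H(S)$ be the number of edges of
$H$ inside $S$. Then $H$ is valid if and only if the function
\[
   \varphi_H(S) \;=\; \binom{|S|}{2}-e_H(S)-w(S)
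\]
is nowhere positive. Put $b=4\Delta$. We call a set $S$ {\em low\/} if
$v\in S$ and $u\le v-b$ imply $u\in S$.

\begin{lemma}\label{lem:low}
For every draw graph $H$, each set that maximizes $\varphi_H$ is low.
Hence $H$ is valid if and only if $\varphi_H(S)\le0$ for all low sets
$S$.
\end{lemma}

\begin{Proof}
Let $S$ be a maximizer and $s=|S|$. Neither removing nor adding a set
$X$ of $t$ teams can increase $\varphi_H$. This gives
\[
\begin{array}{lcll}
   w(X) &\le& ts-t(t+1)/2          & \mbox{ if } X\subseteq S,\\
   w(X) &\ge& ts+t(t-1)/2-t\Delta  & \mbox{ if } X\cap S=\emptyset .
\end{array}
\]
Taking $t=1$, we see that teams in $S$ have at most $s-1$ wins and
teams outside $S$ have at least $s-\Delta$. Call a team $u$
{\em borderline\/} if $s-\Delta\le w_u\le s-1$. Applying the two
inequalities to the borderline teams inside and outside $S$,
respectively, we get $t\le2\Delta-1$ in both cases. Finally, if $u<v$,
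$u\notin S$ and $v\in S$, then all of $u,u+1,\dots,v$ are borderline.
So $v-u<b$.
\end{Proof}

Next we show that few teams need to have a draw across any given point
of the ranking. Put $L=2b+2\Delta(\Delta+1)+1$.

\begin{lemma}\label{lem:short}
If the table has a realization, then there is a valid draw graph in
which, for every $t$, at most $L$ of the teams $1,\dots,t$ have a
neighbor greater than $t$.
\end{lemma}

\begin{Proof}
Among the valid draw graphs choose $H$ with the least total length
$\sum_{uv\in H}|u-v|$, and suppose that it violates the claim for some
$t$. Let $u$ be the first team in $1,\dots,t$ that has a neighbor
$v>t$. At least $L$ non-isolated teams lie strictly between $u$ and
$v$.

Let $W$ be the set of all neighbors of $u$ and of $v$, so that
$u,v\in W$ and $|W|\le2\Delta$. At most $2\Delta(\Delta+1)$ teams
belong to $W$ or have a neighbor in it. Hence there is an edge $xy$ of
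$H$ with $x,y\notin W$ and $u+b\le x\le v-b$. Replace the edges $uv,xy$
by $ux,yv$ if $y>x$, and by $uy,xv$ if $y<x$. The result is a draw
graph $H'$ of smaller total length.

We have $e_{H'}(S)\ge e_H(S)$ unless $S\cap\{u,v,x,y\}$ is $\{u,v\}$ or
$\{x,y\}$. In the first case $S$ contains $v$ but not $x$, and in the
second it contains $x$ but not $u$. In neither case is $S$ low. By
Lemma~\ref{lem:low}, $H'$ is valid, a contradiction.
\end{Proof}

\paragraph*{Orderly results.}
A result matrix is {\em orderly\/} if no team $u$ beats a team
$v\ge u+b$. Given such a matrix, let $\delta_u$ be $w_u$ minus the
number of games that $u$ wins in it. We consider the conditions
\begin{equation}\label{eq:deficit}
   \sum_{u\le j-b}\delta_u\;+\sum_{j-b<u\le j}\min(\delta_u,0)
   \;\ge\;0 \qquad\mbox{for } j=1,\dots,N .
\end{equation}

\begin{lemma}\label{lem:orderly}
A draw graph $H$ is valid if and only if some orderly result matrix has
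exactly the edges of $H$ as its draws and satisfies
{\rm (\ref{eq:deficit})}.
\end{lemma}

\begin{Proof}
$(\Leftarrow)$ Let $S$ be a nonempty low set with largest element $j$.
It contains all teams up to $j-b$, so (\ref{eq:deficit}) gives
$\sum_{u\in S}\delta_u\ge0$. In the orderly matrix the teams of $S$ win
at least $\binom{|S|}{2}-e_H(S)$ games. Therefore $\varphi_H(S)\le0$,
and Lemma~\ref{lem:low} applies.

$(\Rightarrow)$ Take a realization with draw graph $H$. Call a game an
{\em upset\/} if it is won by $u$ against some $v\ge u+b$. Reversing
all upsets gives an orderly matrix with $\delta_u=x_u-y_u$, where $x_u$
and $y_u$ are the numbers of upsets won and lost by $u$. The left-hand
side of (\ref{eq:deficit}) is at least
$\sum_{u\le j-b}x_u-\sum_{u\le j}y_u$. This is nonnegative, because an
upset lost by a team $\le j$ is won by a team $\le j-b$.
\end{Proof}

\begin{theorem}\label{thm:few}
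{\rm (a)} 1-TCP can be solved in time
$2^{O(\Delta\log\Delta)}N^{O(1)}$.
{\rm (b)} Unless ETH fails, it cannot be solved in time
$2^{o(\Delta)}N^{O(1)}$.
\end{theorem}

\begin{Proof}
(a) We search for an orderly matrix that gives each team $u$ exactly
$d_u$ draws and satisfies (\ref{eq:deficit}). We use dynamic
programming, adding the teams in order and never letting a team $u$
exceed $d_u$ draws. Suppose that the games among $1,\dots,t$ have been
fixed. Call the last $2b$ of these teams {\em recent\/} and the others
{\em old}. An old team cannot win any further game, so its value
$\delta_u$ is final. The state consists of
\begin{itemize}
\item the numbers of wins and draws obtained so far by each recent
   team,
\item the sum of $\delta_u$ over the old teams, and
\item for $i=1,\dots,\Delta$, the number of old teams that still need
   exactly $i$ draws.
\end{itemize}
We discard a state if more than $L$ old teams still need a draw. The
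number of wins of a recent team $u$ differs from $u-1$ by at most
$b+\Delta$, and the sum in the second item is $O(N^2)$ in absolute
value. Since $b=O(\Delta)$ and $L=O(\Delta^2)$, there are
$2^{O(\Delta\log\Delta)}N^2$ states for each $t$.

To add team $t+1$, we choose its results against the recent teams,
keeping the matrix orderly, and we choose how many old teams of each of
the $\Delta$ kinds it draws with. It beats all other old teams. Old
teams of the same kind are interchangeable, so these choices determine
the next state. There are at most $3^{2b}(\Delta+1)^\Delta$ of them.

When $t=j+b$, the values $\delta_u$ with $u\le j$ are final and the old
teams are exactly those up to $j-b$. So the $j$th condition in
(\ref{eq:deficit}) can be read from the state, and we discard the state
if it fails. The conditions with $j>N-b$ can be read from the state at
$t=N$. We accept if, in some final state, they hold and no team needs
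another draw. If we accept, the table has a realization by
Lemma~\ref{lem:orderly}. Conversely, if it has a realization, then
Lemmas~\ref{lem:short} and~\ref{lem:orderly} give an orderly matrix
none of whose states is discarded.

(b) Consider the table $\calI$ of Section~\ref{sec:proof}, with $k=1$.
A team of stage $a$ has $f\ge10a-15$ and $g\le10a+27$. Hence two teams
whose stages differ by at least $5$ form a closed pair whose best
outcome is decisive, and their game is counted in the frame. A stage
has at most $3n+3$ teams and the local counts are nonnegative, so
$d_u\le 27(n+1)$ for every team $u$. As $N$ is polynomial in $n$, an
algorithm with the stated running time would solve Vertex Cover in time
$2^{o(n)}$. This contradicts ETH \cite{ImPaZa01}.
\end{Proof}

In particular, tables with $O(\log N/\log\log N)$ draws per team can be
recognized in polynomial time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

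\section{Closing Comments}\label{sec:final}

\paragraph*{Other sets of outcomes.}
Many tables distinguish more than three outcomes, for instance wins in
regular time from wins in overtime. In general, let $O$ be a finite set
of outcomes with an involution $o\mapsto\bar o$, where $\bar o$ is the
outcome $o$ as seen by the opponent. Each pair of teams plays once, and
the table tells how many times each team had each outcome.

\begin{theorem}\label{thm:dichotomy}
For every fixed $O$, deciding whether such a table has a realization is
possible in polynomial time if $|O|\le2$, and is NP-complete if
$|O|\ge3$.
\end{theorem}

\begin{Proof}
The case $|O|=1$ is trivial. For $|O|=2$ we are recognizing degree
sequences of graphs \cite{ErdGal60} or of tournaments \cite{Landau53}.

Let $|O|\ge3$. The problem is in NP, and we can exclude a pair
$o,\bar o$ by setting its counts to zero. So it suffices to treat three
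cases. If there are three outcomes with $o=\bar o$, we have the problem
of coloring the edges of a complete graph with three colors and
prescribed color degrees, which is NP-hard by \cite{DuGuMa12}. If there
is one outcome with $o=\bar o$ and one pair with $o\neq\bar o$, we have
1-TCP.

In the remaining case there are two such pairs, say ordinary wins and
losses and {\em narrow\/} wins and losses. We reduce from 1-TCP. We may
assume that all $d_u$ are nonnegative and that an even number $2c$ of
them are odd, as otherwise the answer is no. Each team $u$ keeps its
$w_u$ wins and $\ell_u$ losses, and gets $\lceil d_u/2\rceil$ narrow
wins and $\lfloor d_u/2\rfloor+1$ narrow losses. We add a team $z$ with
$N-c$ narrow wins, $c$ narrow losses and no other results.

From a realization of the new table we get one of the old table by
deleting $z$ and turning narrow results into draws. Conversely, take a
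realization of the old table, with draw graph $H$. Let $z$ narrowly
beat each $u$ with even $d_u$. Adding to $H$ the edges $zu$ for odd
$d_u$ gives a graph in which all degrees are even. An Eulerian
orientation of this graph supplies the remaining narrow results.
\end{Proof}

\paragraph*{Consequences for directed networks.}
By Theorem~\ref{thm:main}, it is NP-hard to minimize the number of
2-cycles in a digraph with prescribed degrees, and even to tell whether
the minimum is zero. Jiang, Zhang and Towsley \cite{JiZhTo15} had shown
that maximizing this number is NP-hard. Taking complements, we obtain
NP-completeness for the degree sequences of semicomplete digraphs. It
also follows that oriented graphs admit no criterion in the style of
Landau or Erd\H{o}s and Gallai, with efficiently checkable certificates
of failure, unless $\mbox{NP}=\mbox{coNP}$. Finally, unless
$\mbox{NP}=\mbox{RP}$, there is no fully polynomial randomized
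approximation scheme for the number of oriented graphs with arbitrary
prescribed degrees, the quantity estimated in \cite{GHIM26} for
restricted degrees.

\paragraph*{Open problems.}
Theorem~\ref{thm:few} leaves a factor $\log\Delta$ in the exponent, and
we do not know which of its two bounds can be improved. Our reduction
also relies on teams having different numbers of draws. What is the
complexity of 1-TCP when all $d_u$ are equal? In other words, can one
decide in polynomial time whether a given sequence is the out-degree
sequence of an orientation of some regular graph?

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
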